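# Brauer groups and Tate-Shafarevich groups: the isomorphism type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a proper regular model of a curve over a global field, and let $A$ be the Jacobian of the curve. We compare the isomorphism types of the Brauer group of $X$ and the Tate-Shafarevich group of $A$, with no finiteness hypothesis. When the local periods are pairwise coprime we give a closed formula. Beyond that range we give a group-theoretic necessary condition, and prove that it is also sufficient for curves of genus one with prescribed Jacobian and local indices, under a mild hypothesis on the Galois action. An example shows that this hypothesis cannot be omitted.

## 0. Introduction

Fix a global field $K$ of characteristic $p\ge 0$, with separable closure $\bar K$ and Galois group $\Gamma$. Let $U$ be a dense open subscheme of the spectrum of the ring of integers of $K$ or, if $p>0$, of the complete nonsingular curve with function field $K$. We consider connected regular surfaces $X$, proper over $U$, whose generic fiber $X_K$ is a smooth geometrically connected curve of genus $g\ge1$. Every such proper curve has a model of this kind. Let $\mathrm{Br}(X)'$ be the group of Brauer classes on $X$ that vanish on $X_{K_v}$ for all primes $v$ outside $U$. By [16, Lemma 2.6],
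$$\mathrm{Br}(X)'=\mathrm{Ker}\Big[\mathrm{Br}(X_K)\to\prod_{\text{all }v}\mathrm{Br}(X_{K_v})\Big].$$

Let $A$ be the Jacobian of $X_K$, let $\rho$ be the rank of $A(K)$, and let $\xi\in H^1(K,A)$ be the class of $\mathrm{Pic}^1_{X_K/K}$. We write $\delta,\delta'$ for the index and period of $X_K$, and $\delta_v,\delta_v'$ for those of $X_{K_v}$. The ratio $\delta_v/\delta'_v$ is 1 or 2, and $d$ denotes the number of primes where it is 2. Put $\Delta=\mathrm{lcm}(\delta_v)$ and $\Delta'=\mathrm{lcm}(\delta'_v)$. Then $\Delta\xi$ and $\Delta'\xi$ lie in $\text{Ш}(A)$, which carries the Cassels-Tate pairing. For an abelian group $M$, the symbols $[M]$, $M_n$, $M\{\ell\}$ and $M_{\rm div}$ denote its order, $n$-torsion, $\ell$-primary part and maximal divisible subgroup.

Grothendieck [10, p. 122] asked for the precise relations between $\mathrm{Br}(X)$ and $\text{Ш}(A)$. Milne [16] treated the case where every $\delta_v$ is 1, and his result was extended in [8] as follows.

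**Theorem** (González-Avilés). *Suppose that the $\delta'_v$ are pairwise coprime and that $\text{Ш}(A)_{\rm div}=0$. Then there is an exact sequence*
$$0\to T_0\to T_1\to \mathrm{Br}(X)'\to \text{Ш}(A)/T_2\to T_3\to0,$$
*where $[T_0]=\delta/\delta'$, $[T_1]=2^{\max(0,d-1)}$, $T_2=\langle\Delta'\xi\rangle$, and $T_3$ is dual to $\langle\Delta\xi\rangle$.*

For the orders, the coprimality hypothesis was removed in [7] (see also [13]).

**Theorem** (Geisser). *If $K$ has no real primes and $\text{Ш}(A)$ is finite, then*
$$\delta^2\,[A(K):\mathrm{Pic}^0(X_K)]^2\,[\mathrm{Br}(X)']=[\text{Ш}(A)]\prod_v\delta_v\delta'_v .$$

Flach and Siebel [6] extended this formula to all number fields. These results do not determine the group $\mathrm{Br}(X)'$, and they do not say which groups can occur. We take up both questions.

Let $\ell$ be a prime, possibly $p$. By an *$\ell$-group* we mean a finite direct sum $M$ of groups $\mathbb Z/\ell^a$ and $\mathbb Q_\ell/\mathbb Z_\ell$. We let $r_k(M)$ be the number of summands of order at least $\ell^k$, infinite ones included, and we put $M^+=M\oplus(\mathbb Q_\ell/\mathbb Z_\ell)^\rho$. A pairing $M\times M\to\mathbb Q/\mathbb Z$ is *symplectic* if it is alternating with kernel $M_{\rm div}$. We extend the Cassels-Tate pairing by zero to $\text{Ш}(A)\{\ell\}^+$.

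A *type* is a list $\mathbf n=(n_1\ge\dots\ge n_s)$, possibly empty, of powers of $\ell$ greater than 1. The type of $X$ is the list of nontrivial $\ell$-parts of the $\delta_v$. Put $I(\mathbf n)=\bigoplus n_i^{-1}\mathbb Z/\mathbb Z$, and let $N(\mathbf n)\simeq\bigoplus_{i\ge2}\mathbb Z/n_i$ be the kernel of the sum map $\Sigma:I(\mathbf n)\to\mathbb Q/\mathbb Z$.

We call an $\ell$-group $B$ *admissible* for $(A,\mathbf n)$ if $B^+$ has a symplectic pairing and an isotropic subgroup $T$ such that
$$T\simeq N(\mathbf n)/\langle\nu\rangle\qquad\text{and}\qquad T^\perp/T\simeq\beta^\perp/\langle\beta\rangle$$
for some $\nu\in N(\mathbf n)$ and some $\beta\in\text{Ш}(A)\{\ell\}^+$ with $\langle\beta,\beta\rangle=0$.

Finally, we call $\ell$ *regular* for an elliptic curve $E/K$ if:

- **(R1)** no nonzero element of the $\ell^\infty$-Selmer group of $E$ vanishes over $K_\infty=K(E(\bar K)\{\ell\})$;
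- **(R2)** either $\ell=p$, or $\Gamma$ does not act on $E_\ell$ by scalars.

All but finitely many primes are regular if $p=0$ or $j(E)$ is nonconstant. For 100% of elliptic curves over $\mathbb Q$, every prime is regular (see §3).

**Main Theorem.** *Let $\ell$ be any prime.*

**(a)** *Let $X$ have type $\mathbf n=(n_1,\dots,n_s)$. Then, for all $k\geq1$,*
$$-2\le r_k(\mathrm{Br}(X)'\{\ell\})-r_k(\text{Ш}(A)\{\ell\})\le 2\max(0,s-1).$$
*If $A(K)_\ell=0$, and if $\ell$ is odd or $d=0$, then $\mathrm{Br}(X)'\{\ell\}$ is admissible for $(A,\mathbf n)$.*

**(b)** *Conversely, let $E/K$ be an elliptic curve for which $\ell$ is regular, let $\mathbf n$ be any type, and let $B$ be admissible for $(E,\mathbf n)$. Then there is an $X$ of type $\mathbf n$, whose generic fiber is an $E$-torsor of $\ell$-power period, such that $\mathrm{Br}(X)'\{\ell\}\simeq B$. For $B=\text{Ш}(E)\{\ell\}\oplus N(\mathbf n)^2$ this holds whether or not $\ell$ is regular.*

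**(c)** *In any genus, if $\ell$ divides at most one of the $\delta'_v$, then*
$$\mathrm{Br}(X)'\{\ell\}\simeq\begin{cases}\text{Ш}(A)\{2\}\oplus(\mathbb Z/2)^{d-2}&\text{if }\ell=2\text{ and }d\ge2,\\[2pt] \big((\Delta\xi)^\perp/\langle\Delta'\xi\rangle\big)\{\ell\}&\text{otherwise.}\end{cases}$$

In genus one $d=0$. Hence, if $\ell$ is regular and $E(K)_\ell=0$, **the groups that occur with Jacobian $E$ and type $\mathbf n$ are exactly the admissible ones.**

Part (c) solves the extension problem in the theorem of González-Avilés and removes its hypothesis on $\text{Ш}(A)$. No such formula survives when $\ell$ divides two local periods. For instance, if $\ell$ is regular, $\text{Ш}(E)\{\ell\}\simeq(\mathbb Z/\ell)^2$ and $\mathbf n=(\ell,\ell)$, then both $(\mathbb Z/\ell)^4$ and $(\mathbb Z/\ell^2)^2$ occur, although they have the same order.

**Corollary 1.** *Suppose that $\text{Ш}(E)$ is finite and that the primes dividing its order are regular. An abelian group $B$ is isomorphic to $\mathrm{Br}(X)'$ for some genus one curve $X_K$ with Jacobian $E$ if and only if $B\simeq H\times H$ with $H$ finite and $\text{Ш}(E)$ embeds in $B\oplus(\mathbb Q/\mathbb Z)^2$.*

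**Corollary 2.** *If $g=2$ and $d\ge1$, then $\mathrm{Br}(X)'\oplus(\mathbb Z/2)^2\simeq\text{Ш}(A)\oplus(\mathbb Z/2)^d$.*

In §3 we show that (b) and Corollary 1 are false without regularity.

The proof places both groups in an auxiliary group with a pairing, which we then enlarge one prime of $K$ at a time. The pairing is modelled on the homogeneous space definition of the Cassels-Tate pairing and on Poonen and Stoll's Theorem 5 in [19]. A self-dual group playing a similar role appears in [6]. For $p>0$, the existence of a symplectic pairing on the Brauer group is due to Feng [5] and Carmeli and Feng [1]. The use of auxiliary primes follows the approach of Clark [2] and Sharif [21] to period and index, and of Mazur and Rubin [14] to Selmer ranks.

## 1. Preliminaries

Cochains are continuous, $\partial$ is the coboundary, and a bar denotes base change to the separable closure. Cohomology of $A_n$ is flat cohomology.

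Let $k$ be $K$ or $K_v$, and let $Y/k$ be smooth, proper and geometrically connected. Define $\mathcal Z(Y)$ as the group of pairs
$$(\mathfrak a,f)\in C^1(k,\mathrm{Div}\,\bar Y)\times Z^2(k,\bar k(Y)^*),\qquad\partial\mathfrak a=\mathrm{div}f,$$
modulo the pairs $(\mathrm{div}\,h,\partial h)$. Equivalently, $\mathcal Z(Y)$ classifies continuous systems of line bundles $L_\sigma$ on $\bar Y$ with associative isomorphisms $L_\sigma\otimes\sigma L_\tau\simeq L_{\sigma\tau}$. It is therefore contravariant for arbitrary morphisms. Since $H^3(k,\bar k^*)=0$, there is an exact sequence
$$0\to\mathrm{Br}(k)\to\mathcal Z(Y)\to Z^1(k,\mathrm{Pic}\,\bar Y)\to0.\tag{1}$$

The rule $D\mapsto(\partial D,1)$ defines a natural lift $\tilde\partial:\mathrm{Pic}\,\bar Y\to\mathcal Z(Y)$ of $\partial$. By Hilbert's Theorem 90 and the vanishing of $H^1(k,\mathrm{Div}\,\bar Y)$, the sequence
$$0\to\mathrm{Pic}\,Y\to\mathrm{Pic}\,\bar Y\xrightarrow{\tilde\partial}\mathcal Z(Y)\to\mathrm{Br}(Y)\to\mathrm{Br}(\bar Y)\tag{2}$$
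is exact, where $(\mathfrak a,f)$ maps to the class of $f$. For a curve, $\mathrm{Br}(\bar Y)=0$.

We identify the dual of $A$ with $A$ by pulling back along an Abel-Jacobi map. For $a\in Z^1(K,A(\bar K))$, let $Y_a$ be the torsor obtained from $\bar A$ by the action $\sigma*y=\sigma y+a_\sigma$. Then $\mathrm{Pic}^0\bar Y_a=A(\bar K)$ as $\Gamma$-modules. We use three known duality results.

**(A)** ([12]; [17, I.3, III.7.8]; see [8, §1].) The Tate pairing identifies $H^1(K_v,A)$ with the group of continuous characters of $A(K_v)$ of finite order. Let $C_v/K_v$ be a curve with Jacobian $A_{K_v}$, index $\delta_v$ and period $\delta_v'$, and let $\xi_v$ be the class of its $\mathrm{Pic}^1$. Then $o_v=-\mathrm{inv}_v\circ\tilde\partial$ induces an isomorphism
$$(\mathrm{Pic}\,\bar C_v)^{\Gamma_v}/\mathrm{Pic}\,C_v\simeq\delta_v^{-1}\mathbb Z/\mathbb Z .$$
On $A(K_v)$, the map $o_v$ is the Tate pairing with $\xi_v$, up to a universal sign. Moreover $\delta'_v\mid g-1$, and $\delta_v=\delta'_v$ if $(g-1)/\delta'_v$ is even.

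**(B)** ([17, I.6, III.9]; [19, §§1, 3.1]; [8].) Each $\text{Ш}(A)\{\ell\}$ is an $\ell$-group, and the Cassels-Tate pairing has kernel $\text{Ш}(A)_{\rm div}$. Its value on $([a],[a'])$ is obtained by lifting $a'$ to $\mathcal Z(Y_a)$, evaluating at a $K_v$-point of $Y_a$ for each $v$, and summing the invariants.

**(C)** ([9].) Let $n\geq1$. A character of $\bigoplus_vH^1(K_v,A)$ that vanishes on $H^1(K,A)$ is given, on the $n$-torsion, by the Tate pairing with an element of the $n$-Selmer group.

**Lemma 1.1.** *Let $C$ be a curve of genus $g$ over a separably closed field, with canonical class $\mathfrak k$. For a class $\kappa$ of degree $g-1$, let $\Theta_\kappa=\{y:y+\kappa\text{ is effective}\}$ be the corresponding theta divisor on the Jacobian. If $t$ is a class of degree $m$ and $\pi(P)=m[P]-t$, then*
$$\pi^*\Theta_\kappa=m(t-\kappa)+\tfrac12m(m+1)\,\mathfrak k\quad\text{in }\mathrm{Pic}\,C.$$

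*Proof.* The case $m=0$ is trivial, and the cases $m=\pm1$ are Riemann's theorem [18, §6]. Fix a class $t_1$ of degree 1. For $t=mt_1$, both sides are quadratic in $m$ by the theorem of the cube, so they agree. The case $t=mt_1+e$ follows on replacing $\kappa$ by $\kappa-e$. ∎

The rest of this section is group theory. We have $r_k(M)=\dim(\ell^{k-1}M)_\ell$. It follows that
$$0\le r_k(M)-r_k(M')\le c\tag{3}$$
if $M'$ is a subgroup of $M$ whose quotient has $c$ generators, or a quotient of $M$ by a subgroup with $c$ generators. An $\ell$-group $M'$ embeds in $M$ if and only if $r_k(M')\le r_k(M)$ for all $k$.

A symplectic group is an orthogonal sum of a divisible group and hyperbolic planes $(\mathbb Z/\ell^a)^2$. Thus isomorphic symplectic groups are isometric. If $T$ is finite and isotropic in a symplectic group, then $T^\perp/T$ is symplectic.

**Lemma 1.2.** *An extension $0\to n^{-1}\mathbb Z/\mathbb Z\to M\to Q\to0$ is determined up to equivalence by the map $\phi:Q_n\to n^{-1}\mathbb Z/\mathbb Z$, $q\mapsto n\tilde q$, where $\tilde q$ lifts $q$.*

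*Proof.* The map $\phi$ is additive in the extension. If $\phi=0$, then $n^{-1}\mathbb Z/\mathbb Z\to M/nM$ is injective. It has a retraction because $\mathbb Z/n$ is self-injective. ∎

**Lemma 1.3.** *Let $M$ be an $\ell$-group and $z\in M$. Give $M$ the pull-back of a symplectic pairing on $M/\langle z\rangle$. Then $M$ embeds isometrically as $z^\perp$ in a symplectic group $G$, and $G$ is unique up to an isometry that is the identity on $M$.*

*Proof.* Let $D=M_{\rm div}$ and let $e$ be the order of $z$ modulo $D$. The pairing on $M$ has kernel $D+\langle z\rangle$. Choose a character $\psi$ of $M/D$ with $\psi(z)=1/e$. Then $e\psi=\langle u,\cdot\rangle$ for some $u\in M$, and $e\psi(u)=0$. Adding a multiple of $z$ to $u$, we arrange that $\psi(u)=0$. Put
$$G=(M\oplus\mathbb Zy)/\langle ey-u\rangle,\qquad\langle y,m\rangle=\psi(m)\quad(m\in M).\tag{4}$$
This defines an alternating pairing with $z^\perp=M$. Its kernel lies in $D+\langle z\rangle$ and is killed by $\psi$, so it equals $D$.

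Let $G'$ be another solution. Then $G'_{\rm div}=D$ and $[G':M]=e$. Choose $y'\in G'$ inducing the character $\psi$ on $M$. It generates $G'/M$. The element $ey'-u$ is orthogonal to $M$ and to $y'$, so it lies in $D$. After changing $y'$ by an element of $D$ we have $ey'=u$, and $y\mapsto y'$ gives the isometry. ∎

**Proposition 1.4.** *Let $S$ and $B$ be symplectic $\ell$-groups. Let $T\subset B$ be isotropic, with $T\simeq N(\mathbf n)/\langle\nu\rangle$ and $T^\perp/T\simeq\beta^\perp/\langle\beta\rangle$ for some $\beta\in S$. Then there are a symplectic group $G$, containing $I=I(\mathbf n)$ as an isotropic subgroup, and an element $\theta\in G$ such that*
$$I^\perp/I\simeq S,\qquad\theta^\perp/\langle\theta\rangle\simeq B,\qquad\langle\theta,\cdot\rangle|_I=\Sigma.$$

*Proof.* If $\mathbf n$ is empty, take $G=S$ and $\theta=\beta$. Otherwise put $N=N(\mathbf n)$, and identify $T^\perp/T$ and $\beta^\perp/\langle\beta\rangle$ isometrically with one group $Q$. Let $b$ be the order of $\beta$, and put $J=(N\oplus\mathbb Z\tau)/\langle b\tau-\nu\rangle$. Then $N\subset J$, $J/\langle\tau\rangle=T$, and $J/N=\langle\beta\rangle$ via $\tau\mapsto\beta$.

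The map $J\to T\oplus\langle\beta\rangle$ is onto, and $\mathrm{Ext}^1_{\mathbb Z}$ is right exact in each variable. Hence there is an extension $Y$ of $Q$ by $J$ such that $Y/\langle\tau\rangle=T^\perp$ and $Y/N=\beta^\perp$ as extensions of $Q$. For the same reason, there is an extension $M$ of $B$ by $\langle\tau\rangle$ in which $Y$ is the inverse image of $T^\perp$.

By Lemma 1.3, $M=\tau^\perp$ in a symplectic group $G'$, and there $J^\perp=Y$. In $N^\perp/N$, the orthogonal complement of $\tau$ is $Y/N=\beta^\perp$. The uniqueness in Lemma 1.3 gives $N^\perp/N\simeq S$.

Now put
$$M'=\{(x,c)\in G'\times\mathbb Q_\ell/\mathbb Z_\ell:\langle\tau,x\rangle=n_1c\},\qquad z=(0,1/n_1),$$
so that $M'/\langle z\rangle=G'$. Apply (4) to $M'$ with $\psi(x,c)=c$, $e=n_1$ and $u=(\tau,0)$. Call the result $G$, and put $\theta=y$. Then $\theta^\perp=\langle\theta\rangle+(\tau^\perp\times0)$, whence $\theta^\perp/\langle\theta\rangle\simeq\tau^\perp/\langle\tau\rangle=B$.

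Embed $I=N\oplus n_1^{-1}\mathbb Z/\mathbb Z$ as $(N\times0)\oplus\langle z\rangle$. It is isotropic, $\theta$ induces $\Sigma$ on it, and $I^\perp/I\simeq N^\perp/N\simeq S$. ∎

## 2. Proof of the Main Theorem

We work with a family $\mathcal C=(C_v)$ of curves over the fields $K_v$, of one of two kinds:

- the *global* family $C_v=X_{K_v}$;
- when $A=E$ is an elliptic curve, any family of $E_{K_v}$-torsors, almost all trivial.

The symbols $\delta_v,\delta_v',\xi_v,o_v$ now refer to $C_v$.

Since $A$ is smooth, $H^1(K,A_n)$ is the group of pairs $(a,u)\in Z^1(K,A(\bar K))\times A(\bar K)$ with $na=\partial u$, modulo the pairs $(\partial e,ne)$. The Kummer class of $e\in A(K)$ is $(0,-e)$. Likewise, $\mathcal H=\varinjlim H^1(K,A_n)$ consists of the pairs $(a,u)$ with $u\in A(\bar K)\otimes\mathbb Q$ and $a\otimes1=\partial u$, modulo the pairs $(\partial e,e\otimes1)$.

Let $\mathrm{Sel}\subset\mathcal H$ be the inverse image of $\text{Ш}(A)$, so that $\mathrm{Sel}\{\ell\}\simeq\text{Ш}(A)\{\ell\}^+$. Let $\mathrm{Sel}(\mathcal C)\subset\mathcal H$ consist of the classes whose image in $H^1(K_v,A)$ is a multiple of $\xi_v$ for every $v$.

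Define $W=W(\mathcal C)$ as the group of triples
$$x=(a,u,(t_v)_v),\qquad t_v\in\mathrm{Pic}\,\bar C_v,\quad\partial t_v=\mathrm{res}_v\,a,$$
where $(a,u)$ represents an element of $\mathcal H$, modulo the *trivial* triples
$$(\partial e,\ e\otimes1,\ (e+L_v)_v),\qquad e\in A(\bar K),\ L_v\in\mathrm{Pic}\,C_v.$$
We write $m_v=\deg t_v$. The class of $a$ in $H^1(K_v,A)$ is $m_v\xi_v$.

Put $I=\bigoplus_v\delta_v^{-1}\mathbb Z/\mathbb Z$, and map it to $W$ by $(o_v(t_v))_v\mapsto(0,0,(t_v))$. The definitions and (A) give an exact sequence
$$A(K)_{\rm tors}\to I\to W\to\mathrm{Sel}(\mathcal C)\to0.\tag{5}$$
In particular, $W$ is a torsion group and each $W\{\ell\}$ is an $\ell$-group.

Let $W_0$ be the subgroup where $\delta_v\mid m_v$ for all $v$. Its elements have representatives with all $m_v=0$, and it maps onto $\mathrm{Sel}$. Let $W_1$ be the subgroup where $\delta'_v\mid m_v$ for all $v$. It is the inverse image of $\mathrm{Sel}$.

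**Lemma 2.1.** *Let $\eta=(a,u)\in H^1(K,A_n)$, and let $y=(a,u\otimes\frac1n,(t_v))\in W$. Then $ny$ is the image of $(o_v(nt_v-u))_v\in I$. If $m_v=0$, the point $nt_v-u$ represents the localization $\eta_v\in A(K_v)/n$.*

*Proof.* For the first assertion, subtract from $ny$ the trivial triple with $e=u$. For the second, subtract $(\partial t_v,nt_v)$ from $\mathrm{res}_v(a,u)$. ∎

A triple $x$ determines $K_v$-morphisms
$$\pi_v:C_v\to Y_a,\qquad P\mapsto m_v[P]-t_v,$$
and $\pi_v^*$ is multiplication by $m_v$ on $\mathrm{Pic}^0$. Given a second triple $x'=(a',u',(t'_v))$, lift $a'$ to $\tilde a'\in\mathcal Z(Y_a)$. By (1), the element $\pi_v^*\tilde a'-m_v\tilde\partial t'_v$ lies in $\mathrm{Br}(K_v)$. We set
$$\langle x,x'\rangle=\sum_v\mathrm{inv}_v\big(\pi_v^*\tilde a'-m_v\tilde\partial t'_v\big).\tag{6}$$
If $P\in C_v(K_v)$, the term at $v$ is the value at $\pi_v(P)$ of the Brauer class of $\tilde a'$. Since $Y_a$ is proper, almost all terms vanish. By reciprocity, the sum does not depend on the lift.

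For the global family, choose $t\in\mathrm{Pic}(X_{\bar K})$ of degree 1 and put $\theta=(\partial t,u,(t)_v)$, with any permissible $u$.

**Proposition 2.2.** *Formula (6) defines an antisymmetric biadditive pairing on $W$ with the following properties.*

1. *It is alternating if $g=1$. For the global family, $\langle x,x\rangle=(g-1)\langle x,\theta\rangle$.*
2. *For $z=(z_v)\in I$, we have $\langle x,z\rangle=\sum m_vz_v$. Thus $I^\perp=W_0$.*
3. *On $W_0\times W_1$ it is the pull-back of the Cassels-Tate pairing.*
4. *Its kernel is $W_{\rm div}$.*

*Proof.* We first work with triples. Additivity in $x'$ is clear. If $x'$ is trivial, the lift $\tilde a'=\tilde\partial e$ makes every term zero.

Let $x_3=x_1+x_2$, let $\mu:Y_{a_1}\times Y_{a_2}\to Y_{a_3}$ be addition, and lift $a'$ to $\tilde a'_i\in\mathcal Z(Y_{a_i})$. On $\mathrm{Pic}^0$ we have $\mu^*=\mathrm{pr}_1^*+\mathrm{pr}_2^*$, so
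$$\mu^*\tilde a'_3-\mathrm{pr}_1^*\tilde a'_1-\mathrm{pr}_2^*\tilde a'_2\in\mathrm{Br}(K).$$
Pull this back by $(\pi_{1,v},\pi_{2,v})$, whose composite with $\mu$ is $\pi_{3,v}$, and sum the invariants. This proves additivity in $x$.

If $g=1$, put $\kappa=0$ and $\omega=0$. Otherwise put $\kappa=(g-1)t$ and $\omega=(g-1)\theta$. On $\bar Y_a$ we have $\sigma*\Theta_\kappa=\Theta_{\sigma\kappa-a_\sigma}$. By Lemma 1.1 with $m=1$, the element $\tilde\partial\Theta_\kappa\in\mathcal Z(Y_a)$ therefore lifts $a-\partial\kappa$. With this lift, the same lemma shows that the term at $v$ of $\langle x,x-\omega\rangle$ is the invariant of
$$\tilde\partial\big(\pi_v^*\Theta_\kappa-m_v(t_v-\kappa)\big)=\tfrac12m_v(m_v+1)\,\tilde\partial\mathfrak k=0.$$
Thus $\langle x,x\rangle=\langle x,\omega\rangle$. The right side is additive in $x$, so the pairing is antisymmetric. It consequently descends to $W$ in both variables, and assertion 1 holds.

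For assertion 2, take $\tilde a'=0$. For assertion 3, take all $m_v=0$. Then $\pi_v$ is constant, and (6) is the formula in (B).

Since $W$ is torsion, $W_{\rm div}$ lies in the kernel. Conversely, let $x$ lie in the kernel. By assertions 2 and 3, $x$ lies in $W_0$ and maps into $\mathrm{Sel}_{\rm div}$. The surjection $W_0\to\mathrm{Sel}$ has finite kernel. After subtracting a divisible element, we may therefore assume that $x=(0,0,(e_v))$ with $e_v\in A(K_v)$.

Consider the character $(m_v\xi_v)\mapsto\sum m_vo_v(e_v)$ of $\bigoplus\langle\xi_v\rangle$. By (5) and assertion 2, it kills every element that comes from $H^1(K,A)$. It thus extends to a character as in (C). For each common multiple $n$ of the $\delta_v$, we obtain an $n$-Selmer class $\eta$ with $o_v(\eta_v)=o_v(e_v)$ for all $v$. Lemma 2.1 gives $x\in nW$. Hence $x\in W_{\rm div}$. ∎

**Proposition 2.3.** *For the global family, $\langle\theta,\theta\rangle=0$ and*
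$$\mathcal B:=\theta^\perp/\langle\theta\rangle\simeq\mathrm{Br}(X)'\oplus(\mathbb Q/\mathbb Z)^\rho.$$
*The induced pairing on each $\mathcal B\{\ell\}$ is symplectic.*

*Proof.* The maps $\pi_v$ attached to $\theta$ come from a single $K$-morphism. Hence
$$\langle\theta,x\rangle=\sum_v\mathrm{inv}_v(\tilde a-\tilde\partial t_v)$$
for any lift $\tilde a\in\mathcal Z(X_K)$ of $a$. The lift $\tilde\partial t$ shows that $\langle\theta,\theta\rangle=0$.

If $x\in\theta^\perp$, class field theory provides a unique lift $\tilde a$ that equals $\tilde\partial t_v$ at every $v$. By (2), its Brauer class lies in $\mathrm{Br}(X)'$. This defines a homomorphism $\theta^\perp\to\mathrm{Br}(X)'$. It is onto by (2), since every continuous cocycle in $\mathrm{Pic}(X_{\bar K})$ has degree zero.

The element $x$ maps to zero exactly when $\tilde a=\tilde\partial t'$ for some $t'\in\mathrm{Pic}(X_{\bar K})$. In that case $t_v-t'\in\mathrm{Pic}\,C_v$ for all $v$. The kernel is therefore generated by $\theta$ and the classes $(0,u',(0))$ with $u'\in A(K)\otimes\mathbb Q$. These classes form the quotient of $A(K)\otimes\mathbb Q$ by a lattice. So the kernel of $\mathcal B\to\mathrm{Br}(X)'$ is isomorphic to $(\mathbb Q/\mathbb Z)^\rho$, and splits off.

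The last assertion follows from assertions 1 and 4 of Proposition 2.2. ∎

We also write $\xi$ for the image of $\theta$ in $\mathcal H$. Let $N\subset I$ be the kernel of the sum map $\Sigma$, and let $\mathcal B_1$ be the image of $W_1\cap\theta^\perp$ in $\mathcal B$.

**Proposition 2.4.** *With the orthogonal complement taken in $\mathrm{Sel}$, there are exact sequences*
$$N\to\mathcal B_1\to(\Delta\xi)^\perp/\langle\Delta'\xi\rangle\to0,$$
$$0\to\mathcal B_1\to\mathcal B\to\Big(\bigoplus_v\mathbb Z/\delta'_v\Big)\Big/\langle(1,1,\dots)\rangle.$$

*Proof.* The second sequence is induced by $x\mapsto(m_v)$.

For the first, note that $\theta$ induces $\Sigma$ on $I$, and that $\Sigma(I)=\Delta^{-1}\mathbb Z/\mathbb Z$. So an element $x\in W_1$ can be moved into $\theta^\perp$ by an element of $I$ exactly when $\langle\Delta\theta,x\rangle=0$. Since $\Delta\theta\in W_0$, Proposition 2.2 shows that $W_1\cap\theta^\perp$ maps onto $(\Delta\xi)^\perp$. The kernel is the image of $N$. Finally, $W_1\cap\langle\theta\rangle=\langle\Delta'\theta\rangle$. ∎

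*Proof of part* (a). The $\ell$-parts of $N$ and of the last term of the second sequence can be generated by $\max(0,s-1)$ elements. The inequalities follow from (3) and Propositions 2.3 and 2.4.

Now make the additional assumptions and pass to $\ell$-primary parts. Then $I$ injects into $W$, $W_0=W_1$, and $\langle\Delta\xi\rangle=\langle\Delta'\xi\rangle$. The image of $N$ in $\mathcal B$ is $T=N/(N\cap\langle\theta\rangle)$.

A character of $I$ that kills $N$ is a multiple of $\Sigma$. Hence $N^\perp=W_0+\langle\theta\rangle$, and $T^\perp=\mathcal B_1\supset T$. Proposition 2.4 now gives admissibility, with $\beta$ the $\ell$-component of $\Delta\xi$. ∎

*Proof of part* (c). Here $\mathcal B\{\ell\}=\mathcal B_1\{\ell\}$. Suppose first that $\ell$ divides at most one $\delta_v$. This excludes the case $\ell=2$, $d\geq2$, and it gives $N\{\ell\}=0$. The second formula follows from Proposition 2.4 on cancelling $(\mathbb Q_\ell/\mathbb Z_\ell)^\rho$.

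Suppose instead that $\ell$ divides two of the $\delta_v$. Then $\ell=2$, and at some prime $\delta_v$ is even while $\delta'_v$ is odd. By (A), $g$ is even and every $\delta'_v$ is odd. In particular $d\ge2$. It remains to prove that, whenever $g$ is even and $d\ge1$,
$$\mathcal B\{2\}\oplus(\mathbb Z/2)^2\simeq W\{2\}\simeq\mathrm{Sel}\{2\}\oplus(\mathbb Z/2)^d.\tag{7}$$

Let $z_1,\dots,z_d$ be the standard basis of $I\{2\}=(\mathbb Z/2)^d$. Since $o_v(A(K_v))$ has odd order, each $z_i$ is represented by a divisor class of odd degree. So the $z_i$ are mutually orthogonal, and $\langle z_i,z_i\rangle=\frac12$. Thus $I\{2\}$ injects into $W\{2\}$ as a direct summand. The quotient is $\mathrm{Sel}\{2\}$, because the $\delta'_v$ are odd. This is the second isomorphism.

In the definition of $\theta$, choose $u=((2g-2)t-\mathfrak k)\otimes\frac1{2g-2}$. Then $(2g-2)\theta=0$, so the 2-component $\theta_2$ is killed by 2. It is isotropic, and $\langle\theta_2,z_1\rangle=\frac12$. Hence $\theta_2$ and $z_1$ span a nondegenerate subgroup $(\mathbb Z/2)^2$, whose orthogonal complement in $W\{2\}$ is isomorphic to $\mathcal B\{2\}$. This proves (7). ∎

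Corollary 2 follows from (7) and part (c), since in genus two $2\xi=0$ and every $\delta'_v$ is 1.

We turn to the converse, with $A=E$. Call a finite prime $v\nmid\ell$ (any prime, if $p>0$) *good* if $E$ has good reduction at $v$ and $K_\infty/K$ is unramified at $v$. Almost all primes are good. For $\ell=p$ this holds because $E(\bar K)\{p\}$ embeds in the étale quotient of the $p$-divisible group.

**Lemma 2.5.** *Let $\mathcal C$ be a family of torsors that is nontrivial only at good primes, and let $n>1$ be a power of $\ell$. Let $V\subset H^1(K,E_n)$ be the inverse image of $\mathrm{Sel}(\mathcal C)$, and let $\phi:V\to n^{-1}\mathbb Z/\mathbb Z$ be a homomorphism that factors through $\mathrm{Sel}(\mathcal C)_n$. Assume that $\ell$ is regular or that $\phi=0$.*

*Then there are a good prime $w$ at which $\mathcal C$ is trivial, and an $E_{K_w}$-torsor of period $n$, whose map $o_w$ satisfies $o_w(\eta_w)=\phi(\eta)$ for all $\eta\in V$.*

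*Proof.* The group $V$ is finite. By (A), it suffices to find $w$ and a character of $E(K_w)$ of exact order $n$ that induces $\phi$.

Put $\Lambda=E(\bar K)_n$ and $L=K(\Lambda)$. Let $V_1=V\cap H^1(\Gamma,\Lambda)$ be the group of classes in $V$ that vanish over $\bar K$. If $\ell\ne p$, then $V_1=V$. Each $\eta\in V_1$ restricts to a $\Gamma$-equivariant homomorphism $\Gamma_L\to\Lambda$.

We claim that there are $\sigma\in\Gamma_L$ and $\lambda:\Lambda\to n^{-1}\mathbb Z/\mathbb Z$, with $\lambda$ surjective if $\ell\neq p$, such that
$$\phi(\eta)=\lambda(\eta(\sigma))\qquad(\eta\in V_1).\tag{8}$$
If $\phi=0$, take $\sigma=1$.

Otherwise $\ell$ is regular. If $\ell=p$, then $\Lambda$ is cyclic and we take $\lambda$ injective. If $\ell\ne p$, choose $\gamma\in\Gamma$ that is nonscalar on $E_\ell$, and choose $\lambda$ so that $\lambda,\lambda\gamma$ form a basis of the dual of $\Lambda$. In both cases $\mathrm{Ker}\,\lambda$ contains no nonzero $\Gamma$-stable subgroup.

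Suppose that $\lambda(\eta(\Gamma_L))=0$. Then $\eta$ vanishes over $L\subset K_\infty$. At a good prime, its image in $H^1(K_v,E)$ is split by an unramified extension, and so is zero. Hence $\eta$ maps into $\mathrm{Sel}$. By (R1) it maps to zero, so $\phi(\eta)=0$. The characters $\eta\mapsto\lambda(\eta(\sigma))$, for $\sigma\in\Gamma_L$, form a group, and we have shown that $\phi$ kills their common kernel. This proves (8).

By Chebotarev's theorem, choose a good prime $w$ at which $\mathcal C$ is trivial, and whose Frobenius is $\sigma$ in the finite extension of $L$ cut out by $V_1$. Here we may have to conjugate $\sigma$ and $\lambda$ together. If $\ell\ne p$, evaluation at Frobenius identifies $E(K_w)/n$ with $\Lambda$, and $\lambda$ is the required character.

Let $\ell=p$. The extension $K_w/K$ is separable, so $E(\bar K_w)_n=\Lambda$, and an $E_n$-torsor with a $K_w$-point has a $\bar K$-point. Thus a class $\eta\in V$ with $\eta_w=0$ lies in $V_1$ and satisfies $\eta(\sigma)=0$. By (8), $\phi$ is induced by an element of $D_n$, where $D$ is the Pontryagin dual of $E(K_w)$. The elements that induce $\phi$ form a coset of a subgroup of finite index in $D_n$.

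Now $E(K_w)_p$ is finite and $E(K_w)/p$ is infinite. So $D/pD$ is finite and $D_p$ is infinite, which makes $D_n/D_{n/p}\simeq((n/p)D)_p$ infinite. The coset therefore contains an element of exact order $n$. ∎

Let $z_i\in I(\mathbf n)$ be the element $1/n_i$ of the $i$-th summand.

**Theorem 2.6.** *Let $\ell$ be regular for $E$. Let $G$ be a symplectic $\ell$-group containing $I(\mathbf n)$ as an isotropic subgroup, with $I(\mathbf n)^\perp/I(\mathbf n)\simeq\mathrm{Sel}\{\ell\}$. Then there is a family $\mathcal C$, nontrivial exactly at good primes $v_1,\dots,v_s$ and of period $n_i$ at $v_i$, and an isometry $G\simeq W(\mathcal C)\{\ell\}$ that sends $z_i$ to the image of the element $1/n_i$ at $v_i$.*

*Proof.* Put $I_j=\langle z_{j+1},\dots,z_s\rangle$ and $G_j=I_j^\perp/I_j$. We prove the assertion for $(G_j;z_1,\dots,z_j)$ by induction on $j$. For $j=0$, take the trivial family.

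Suppose that $G_{j-1}=W(\mathcal C)\{\ell\}$. Put $n=n_j$, $Z=\langle z_1,\dots,z_{j-1}\rangle$ and $M=z_j^\perp\subset G_j$. By (5), the group $Q=G_{j-1}/Z$ is $\mathrm{Sel}(\mathcal C)\{\ell\}$. We have an extension
$$0\to\langle z_j\rangle\to M/Z\to Q\to0,\tag{9}$$
and $M=G_{j-1}\times_Q(M/Z)$. Apply Lemma 2.5 to the invariant $\phi$ of (9). Let $\mathcal C'$ be the family obtained by inserting the resulting torsor at $v_j=w$, and let $z_i'\in W(\mathcal C')$ be the image of $1/n_i$ at $v_i$.

The Kummer classes of torsion points vanish in $\mathcal H$, so $o_w$ kills $E(K)_{\rm tors}$. The same holds at the earlier primes. By (5), the $z'_i$ are independent, of orders $n_i$. Put $Z'=\langle z'_1,\dots,z'_{j-1}\rangle$, and let $M'$ be the orthogonal complement of $z'_j$ in $W(\mathcal C')\{\ell\}$.

An element of $M'$ has a representative with $m_w=0$, that is, with $t_w\in E(\bar K_w)$. This representative is also a triple for $\mathcal C$. We obtain a surjection $M'\to G_{j-1}$ with kernel $\langle z'_j\rangle$, which sends $z'_i$ to $z_i$ for $i<j$. It respects the pairings, because for $m_w=0$ the term of (6) at $w$ does not involve $C_w$.

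Thus $M'=G_{j-1}\times_Q(M'/Z')$, where $M'/Z'$ is an extension of $Q$ by $\langle z'_j\rangle$. By Lemma 2.1, its invariant is $\eta\mapsto o_w(\eta_w)$, which is $\phi$. By Lemma 1.2, it is equivalent to (9).

This gives an isomorphism $M\simeq M'$ over $G_{j-1}$ that sends $z_i$ to $z'_i$ for all $i\le j$. It is an isometry, since both pairings are pulled back from $G_{j-1}$. The group $W(\mathcal C')\{\ell\}$ is symplectic by Proposition 2.2. So Lemma 1.3 extends the isomorphism to an isometry $G_j\simeq W(\mathcal C')\{\ell\}$. ∎

*Proof of part* (b). Apply Proposition 1.4 to $\mathrm{Sel}\{\ell\}$ and $B^+$, and then apply Theorem 2.6. We obtain $\theta=(a,u,(t_v))\in W(\mathcal C)\{\ell\}$ with $\langle\theta,z_i\rangle=1/n_i$ for all $i$. This says that $m_{v_i}\equiv1\pmod{n_i}$. We may therefore choose the representative so that every $m_v$ is 1.

Put $X_K=Y_a$, a torsor of $\ell$-power period. Each $\pi_v:C_v\to X_{K_v}$ is an isomorphism of torsors, and it pulls back the class of the origin of $\bar Y_a=\bar E$ to $t_v$. Hence $X$ has type $\mathbf n$, the family $\mathcal C$ is its global family, and $\theta$ is an element of the kind used in Proposition 2.3. That proposition gives $\mathrm{Br}(X)'\{\ell\}^+\simeq B^+$, and so $\mathrm{Br}(X)'\{\ell\}\simeq B$.

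For the last assertion, let $G$ be the orthogonal sum of $\mathrm{Sel}\{\ell\}$ and hyperbolic planes $(\mathbb Z/n_i)^2$ with bases $y_i,z_i$, where $\langle y_i,z_i\rangle=1/n_i$. For $\theta=\sum y_i$ we have $\theta^\perp/\langle\theta\rangle\simeq\mathrm{Sel}\{\ell\}\oplus N(\mathbf n)^2$. All the extensions (9) split. So Lemma 2.5 is needed only for $\phi=0$, and regularity is not used. ∎

*Proof of Corollary* 1. Necessity follows from Propositions 2.3 and 2.4 and part (a).

Conversely, let $B$ satisfy the conditions, and let $\ell$ divide $[B]\,[\text{Ш}(E)]$. Every finite $\ell$-group is of the form $N(\mathbf n)$. So if $\text{Ш}(E)\{\ell\}=0$, the last assertion of (b) realizes $B\{\ell\}$.

Otherwise, decompose into hyperbolic planes:
$$\text{Ш}(E)\{\ell\}=\bigoplus_{i\geq1}(\mathbb Z/\ell^{a_i})^2,\qquad B\{\ell\}=\bigoplus_{i\geq1}(\mathbb Z/\ell^{b_i})^2,$$
with nonincreasing exponents. The embedding condition says that $b_i\ge a_{i+1}$. Let $\beta$ be a basis vector of the first plane of $\text{Ш}(E)\{\ell\}$. Let $T$ be generated by the elements $\ell^{a_{i+1}}e_i$, where $e_i$ is a basis vector of the $i$-th plane of $B\{\ell\}$. Then $T^\perp/T\simeq\beta^\perp/\langle\beta\rangle$. So $B\{\ell\}$ is admissible for a type with $N(\mathbf n)\simeq T$, and (b) realizes it.

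It remains to combine the primes. Let $\xi$ be the sum of the torsor classes just obtained. For $m$ prime to $\ell$, the natural map from the torsor of class $\xi$ to the torsor of class $m\xi$ acts as $m$ on $\mathrm{Pic}^0$ and as $m^2$ on degrees. By (1) and (2), it induces isomorphisms on $\ell$-primary Brauer groups over $K$ and over every $K_v$. Hence $\mathrm{Br}(X)'\{\ell\}$ depends only on the $\ell$-component of $\xi$, and the torsor of class $\xi$ realizes $B$. ∎

## 3. Concluding Remarks

We first give criteria for regularity.

**Proposition 3.1.** *In each of the following cases, $\ell$ is regular for $E$ and $E(K)_\ell=0$.*

1. *$\ell\ne p$, and the image of $\Gamma$ in $\mathrm{GL}(E_\ell)$ contains a nonscalar element and a scalar other than 1.*
2. *$\ell=2\neq p$, the image is $\mathrm{GL}_2(\mathbb F_2)$, and $E$ has multiplicative reduction at a prime $v\nmid2$ with $v(j(E))$ odd.*
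3. *$\ell=p$ and $j(E)\notin K^p$.*

*Proof.* In case 3, a point of order $p$ in $E(\bar K)$ would force $j(E)\in\bar K^p\cap K=K^p$. So $E(\bar K)\{p\}=0$ and $K_\infty=K$.

In the other cases only (R1) needs proof. Put $\mathcal G=\mathrm{Gal}(K_\infty/K)\subset\mathrm{GL}_2(\mathbb Z_\ell)$. In case 1, $\mathcal G$ contains a scalar not congruent to 1 modulo $\ell$, so $H^1(\mathcal G,E(\bar K)\{\ell\})=0$.

In case 2 it suffices to show that every 2-Selmer class $x\in H^1(\mathcal G,E_2)$ is zero. The component group at $v$ has odd order, so $x$ is unramified at $v$. In a suitable basis, the inertia group and one of its conjugates are the full upper and lower unipotent groups. Thus $\mathcal G\supset\mathrm{SL}_2(\mathbb Z_2)$.

On the kernel $\mathcal G_1$ of reduction modulo 2, the class $x$ is an equivariant homomorphism. It kills $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$, its transpose, and the central element $-1$. These topologically generate $\mathcal G_1\cap\mathrm{SL}_2(\mathbb Z_2)$. So $x|_{\mathcal G_1}$ factors through the determinant, takes invariant values, and vanishes. Finally, $H^1(\mathrm{GL}_2(\mathbb F_2),E_2)=0$. ∎

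By Serre [20] and Igusa [11], case 1 holds for almost all $\ell$ if $p=0$ or $j(E)$ is nonconstant. Over $\mathbb Q$, ordered by height, 100% of elliptic curves have surjective representation modulo every $\ell$ (Duke [4]). An elementary sieve shows that 100% have a prime $\geq5$ exactly dividing the discriminant. For these curves, our classification applies at every $\ell$.

It is natural to hope that part (b) and Corollary 1 hold for all elliptic curves. They do not.

**Proposition 3.2.** *There is an elliptic curve $E$ over a global field of characteristic 13 such that $\text{Ш}(E)$ is finite, $\text{Ш}(E)\{3\}\simeq(\mathbb Z/9)^{20}\oplus(\mathbb Z/3)^{20}$, and no $E$-torsor has $\mathrm{Br}(X)'\{3\}\simeq(\mathbb Z/9)^{40}$.*

The excluded group contains $\text{Ш}(E)\{3\}$, and it is admissible for the type consisting of eleven 3's.

*Proof.* Let $E_0/\mathbb F_{13}$ have endomorphism ring $\mathbb Z[i]$ and Frobenius $\pi=2+3i$. Put $R=\mathbb Z[i]/27$ and $\pi'=\pi(1+9i)$. On $R^{10}$, multiplication by $\pi'$ multiplies the symplectic form $\sum\mathrm{Im}(\bar x_jy_j)$ by 13. So it defines a Galois module over $\mathbb F_{13}$ with a symplectic pairing into $\mu_{27}$.

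The moduli space of genus 10 curves with this level structure is geometrically irreducible [3, §5]. By the Lang-Weil estimates, it has a point over $k=\mathbb F_{13^m}$ for some $m\equiv1\pmod{[R^*]}$. Let $K$ be the function field of the corresponding curve, let $J$ be its Jacobian, and put $E=E_0\times K$. The group $\text{Ш}(E)$ is finite by [15].

Since $\pi-1$ is a unit in $R$, we have $E(K)_3=0$. The 27-Selmer group consists of the everywhere unramified classes, so the Hochschild-Serre sequence identifies it with $\mathrm{Hom}_k(J_{27},E_{27})$. Split this group into its $R$-linear and antilinear parts. The elements $\pi-\pi'$ and $\pi-\bar\pi'$ have 3-adic valuations 2 and 1, so these parts are $(R/9)^{10}$ and $(R/3)^{10}$. The group is killed by 9, and hence it is all of $S=\mathrm{Sel}\{3\}=\text{Ш}(E)\{3\}$. Moreover,
$$S_3=\mathrm{Hom}_{\mathbb F_3}(J_3,E_3),\qquad 3S=\mathrm{Hom}_{\mathbb F_9}(J_3,E_3).$$

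Suppose that some torsor has $\mathrm{Br}(X)'\{3\}\simeq(\mathbb Z/9)^{40}$, with a type of length $s$. Pass to 3-primary parts. By (3) and Proposition 2.3, $r_1(W)\le42$ and $r_3(W)\le2$. Let $c:S_3\to I/3I$ be the connecting map of
$$0\to I\to W_0\to S\to0.$$
Then $r_1(W_0)=s+40-\mathrm{rank}\,c$, so $s\le\mathrm{rank}\,c+2$. Also $c(3S)$ is the image of $9W_0$ in $I/3I$, so it has dimension at most 2.

By Lemma 2.1, each coordinate of $c$ factors through localization to $E(K_v)/3=E_3/(\mathrm{Frob}_v-1)$. The Galois action on $E_3$ is scalar, so this quotient is 0 or $E_3$, and localization commutes with $\mathrm{End}_{\mathbb F_3}(E_3)$. Each nonzero coordinate is therefore of the form $f\mapsto\lambda_v(f(P_v))$, with $P_v\in J_3$ and $\lambda_v$ a nonzero linear form on $E_3$.

An $\mathbb F_9$-linear map can take arbitrary values on $\mathbb F_9$-independent points. Since $\dim c(3S)\le2$, the $P_v$ span a space of dimension at most 2 over $\mathbb F_9$. Hence $\mathrm{rank}\,c\le8$ and $s\le10$. Part (a), with $k=2$, now gives $40-20\le2\cdot9$, which is false. ∎

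In this example (R1) holds, because $-1$ lies in the image of Galois on the 3-adic Tate module. Only (R2) fails. We do not know whether (R1) can be dropped from Corollary 1.
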